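\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\begin{document}
\title{Self-averaging of the liquid intake in slow invasion of disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A liquid that slowly invades a porous medium advances by avalanches. The scaling theory of Rost, Laurson, Dub\'e and Alava predicts that the relative fluctuations of the intake depend only on the aspect ratio of the wet region, so that they survive in an arbitrarily large square cell. We prove that they vanish for a one-dimensional front with Darcy flow, interface tension and irreversible jumps over quenched random throats. The result is non-perturbative and holds at every aspect ratio, provided that the width grows faster than the logarithm of the height. The proof also identifies the capillary pressure in Washburn's law with the static pinning threshold of a local elastic line.
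\end{abstract}
\maketitle

Fronts driven slowly through a frozen random environment move in bursts. Magnetic walls, cracks and wetting fronts share this behavior \cite{fis98,ala04}, and the simplest signal that records it is the velocity $v(t)$ averaged along the front. For a liquid entering a porous medium, $v(t)$ is the rate of intake. This case is non-local, because every advance must be supplied through the wet region.

Rost, Laurson, Dub\'e and Alava \cite{ros07} argued that the supply leaves room for one avalanche per lateral distance $H$, where $H$ is the distance to the reservoir. For a $d$-dimensional front of width $L$ and mean velocity $\bar v$ they obtained
\begin{equation}
\Delta v/\bar v\sim (H/L)^{d/2}.
\label{rlda}
\end{equation}
Their phase-field simulations in $d=1$ supported this law, and gave a size-independent distribution of $v/\bar v$ in square cells. Later work treated local avalanches near pinning \cite{pra09}, the non-Gaussian front velocity in experiments at imposed flow rate \cite{pla09,clo16}, and the hydrodynamics of Haines jumps \cite{chu26,rei26}. To our knowledge, Eq.~(\ref{rlda}) has been neither proved nor refuted from an equation of motion. The central limit theorem does not decide the matter, since for $L\approx H$ the pressure couples the whole front. Moreover, interfaces with slow internal variables can synchronize into global stick-slip \cite{jag14,per26}.

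Here we prove that Eq.~(\ref{rlda}) fails in $d=1$, for a pore-scale model that contains the ingredients of its derivation. As the invasion slows down in a fixed medium, $\Delta v/\bar v$ tends to zero, even in cells much taller than they are wide. We first define the model and state the result. We then give the proof, and finally show where a dependence on $H/L$ does arise.

The front occupies channels $x\in\mathbb{Z}/L\mathbb{Z}$, and $h_x$ is the liquid content of channel $x$. The ratio of permeability to viscosity is set to one. A suction $\phi_x$ at the front draws the flux $(\Lambda\phi)_x$. To define $\Lambda$, solve the Laplace equation on a square lattice with values $0$ on row $0$ and $\phi$ on row $H$, and subtract row $H-1$ from row $H$. Then $\Lambda=1-J$, where the symmetric kernel $J\geq0$ gives the probability that a random walk from row $H-1$ exits at a given point of row $H$. It has total weight $1-1/H$, and $J(\pm1)\geq1/16$. With an overline for the spatial mean of a field,
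\begin{equation}
\ov{\Lambda\phi}=\frac{\ov\phi}{H},\qquad
\ov{\phi\Lambda\phi}\geq\frac{\ov{\phi^2}}{H}+\frac{1}{16}\,\ov{(\phi_{x+1}-\phi_x)^2}.
\label{lam}
\end{equation}

Each channel is a chain of pores, and $n_x$ is the position of the pore that holds the meniscus. The capillary pressure $p_x=k(n_x-h_x)$ falls as the pore fills; an additive constant is absorbed in $h$. As soon as $p_x\leq q_x$, where $q_x=q(x,n_x)$ is the random value of the exit throat, $n_x$ jumps to the next pore. The reservoir follows at velocity $\bar v=P/H$, with $P>0$ fixed, as in Ref.~\cite{ros07}. The equation of motion is
\begin{equation}
\partial_t h=\Lambda\phi,\qquad
\phi=\Phi-\bar v\,(n-\bar v t),\qquad
\Phi=\gamma\nabla^2 n+p,
\label{eom}
\end{equation}
with interface tension $\gamma>0$ and lattice Laplacian $\nabla^2$. The intake is $v(t)=\partial_t\ov h=\ov\phi/H$.

Equation~(\ref{eom}) is a lattice form of the standard imbibition equation \cite{dub99,ala04}, in which the flow is linearized about a flat front and the disorder is kept quenched. It has the usual correlation length $\xi_c=\sqrt{\gamma/\bar v}$. The capillary pressure is a sawtooth, as in Ref.~\cite{nar92}, so menisci can recede within their pores and feed a jump elsewhere \cite{mal92,rei26}. We make three specific assumptions: a passed throat is not crossed backwards, the two smoothing terms use the pore position $n$, and the menisci are stiff, $k>2\gamma$.

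The channels are independent and identically distributed. The pore positions form a stationary renewal process whose spacing $G$ has a density on $[G_-,G_+]$, with $0<G_-<G_+<\infty$. The throat values are independent of each other and of the positions. Their common law has a bounded density and satisfies $q\leq q_+$, $\mathbb{E}e^{\beta q^2}<\infty$ for some $\beta>0$, and $\Pr(q<-K)>0$ for all $K$. A Gaussian of any width, cut off from above, is an example. We start from the first pores above height zero, with $p_x=C_0\equiv|q_+|+(2\gamma+1)G_+$.

The medium has a {\em static} threshold, that of a local elastic line \cite{les93}. We define it by a finite-size criterion, in the spirit of Ref.~\cite{bod15}. A configuration $b$, with one pore per channel, {\em holds at level} $\ell$ in channel $x$ if
\begin{equation}
\gamma\nabla^2b_x+q(x,b_x)<\ell_x.
\label{hold}
\end{equation}
Let $\Pi(R,\epsilon,\lambda)$ be the probability that some $b$ on $|x|\leq R$, with $0\leq b_x\leq\epsilon R^2$, holds at the uniform level $\lambda$ for all $|x|<R$. Call $\lambda$ {\em pinning} if $\limsup_{R\to\infty}\Pi=1$ for every $\epsilon>0$. Every $\lambda>q_++2\gamma G_+$ is pinning. Let $P_*$ be the infimum of the pinning levels.

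The average $\av{\cdot}$, and the corresponding probability, are taken over the medium and over a time interval whose length tends to infinity at fixed $H$ and $L$. Any sequence of lengths along which the averages converge may be used. With $\Delta v^2=\av{(v-\bar v)^2}$, our result is that
\begin{equation}
\frac{\Delta v}{\bar v}\to0
\quad\text{and}\quad
\av{\Phi}\to P_*
\qquad\text{as } H\to\infty \text{ with } \frac{L}{\ln H}\to\infty.
\label{main}
\end{equation}
The first limit contradicts Eq.~(\ref{rlda}) at every fixed aspect ratio. For the second, note that the true mean distance to the reservoir is $H+\av{n-\bar vt}=\av{\Phi}/\bar v$. Velocity times distance therefore tends to $P_*$. This is Washburn's law \cite{was21}, with a coefficient that does not depend on $k$ or on the flow. In a wetting medium, $P_*>0$, the choice $P=P_*$ makes $H$ the true distance asymptotically.

After some exact bounds, the proof has three steps. First, the mean suction is at least $P_*$. Second, almost all of the advance occurs in avalanches of diverging depth. Third, a deep avalanche must cross barriers that yield only when the suction is about $P_*$ or less. An energy balance then bounds the variance by the gap between the first and third estimates. It suffices to prove Eq.~(\ref{main}) along a subsequence of any given sequence of systems, so we assume that the bounded averages and tight distributions below converge as $H\to\infty$. This limit is taken before those of all auxiliary parameters. Constants $C$ do not depend on $H$, $L$ or these parameters, except as indicated.

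The model has useful {\em positivity} properties. Put
\begin{equation}
U=C_0-\bar v(n-\bar vt),\qquad s=\gamma\nabla^2n+U,
\end{equation}
so that $\phi=\Phi+U-C_0=s+p-C_0$. Equation~(\ref{eom}) gives
\begin{equation}
ds=(\gamma\nabla^2-\bar v)\,dn+\bar v^2dt,\qquad
d\phi=k\varrho\,dn+\bar v^2dt-k\Lambda\phi\,dt,
\label{ds}
\end{equation}
where $\varrho=1+(\gamma\nabla^2-\bar v)/k$. For large $H$, the kernel of $\varrho$ is non-negative and its diagonal is bounded away from zero. The propagator $S_t=e^{-kt\Lambda}$ is $e^{-kt/H}$ times the transition kernel of a symmetric random walk. Hence $\phi\geq0$ and $\phi(t+t')\geq S_{t'}\phi(t)$. Define
\begin{equation}
\psi(t)=k\int_0^tS_{t-t'}\,dn(t').
\end{equation}
Then $\phi-\varrho\psi$ is non-negative and relaxes to the constant $P\bar v/k$. In particular $\psi\leq C\phi$.

Just before a jump in channel $x$ we have $p_x\leq q_+$, so $s_x\geq C_0-q_+$. The jump lowers $s_x$ by at most $(2\gamma+1)G_+$, and nothing else lowers it. Thus $s\geq0$. Since $s=(1-\xi_c^2\nabla^2)U$, the field $U$ is an exponentially weighted average of $s$, and
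\begin{equation}
0\leq U_{x\pm1}\leq e^{1/\xi_c}U_x.
\label{harn}
\end{equation}

At fixed $H$ and $L$ the fields grow at most logarithmically in time. Because $U\geq0$, only $O(t)$ throats are accessible by time $t$, and their largest $|q|$, say $q_m$, has second moment $O(\ln t)$. Insert $\ov p\geq-q_m$ into $H\partial_t\ov h=(1-\bar v/k)\ov p-\bar v(\ov h-\bar vt)$. This bounds the lag of $\ov h$, and then of $\ov n$, behind $\bar vt$ by $O(1+q_m)$. The same bound follows for $\ov p$ and for the non-negative fields $U,s,\phi,\psi$. Total time derivatives of functions of quadratic growth in these fields therefore average to zero. In particular $\av{v}=\bar v$ and $\av{\phi}=\av{\psi}=P$, and
\begin{equation}
(\Delta v/\bar v)^2\leq\av{(\ov\psi-P)^2}/P^2.
\label{goal}
\end{equation}

{\em Moment bounds} uniform in $H$ start from a counting argument of the type used in Ref.~\cite{cov10}. At a fixed time, sum $\exp\sum_x(\beta q_x^2-s_x)$ over all pore configurations with $s\geq0$. A change of variables from $n$ to $s$ gives the expectation
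\[
\frac{(\mathbb{E}e^{\beta q^2}/\mathbb{E}G)^L}{\det(\bar v-\gamma\nabla^2)}\leq\frac{C^L}{\bar v},
\]
since the non-zero eigenvalues of $-\nabla^2$ have product $L^2$. The actual front is one term of the sum. Jensen's inequality yields $\beta\av{q^2}\leq\av{s}+C+L^{-1}\ln H$. Together with $0\leq s\leq\phi+C_0-q$, this bounds $\av{q^2}$ and $\av{s}=\av{U}$ by a constant.

We also need averages weighted by the advance. Let $\tau(z)$ be the time of the jump that carries $n_0$ past height $z$. Write $[f]$ for the average, over the medium and $z$, of $f$ just after that jump. The sum of $Gf$ over the jumps of a channel then grows at the mean rate $\bar v[f]$. Jumps at the same instant, which almost surely belong to one channel, are counted in succession. Define
\begin{equation}
{\cal K}_R=\frac{n_R+n_{-R}-2n_0}{R^2},\qquad
\hat s_R=\sum_{|j|<R}\frac{R-|j|}{R^2}\,s_j=\gamma{\cal K}_R+\hat U_R,
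\end{equation}
where $\hat U_R$ is the same weighted mean of $U$. A jump $G$ of channel $0$ changes $\sum_x(n_{x+R}-n_x)^2$ by $-2G(R^2{\cal K}_R+G)$, so $[{\cal K}_R]=O(R^{-2})$. The balance of drift and jumps for $U_0^2$ gives $[U_0]=\av{U}+O(\bar v)$. With Eq.~(\ref{harn}),
\begin{equation}
[\hat s_R]=\av{U}+O(R^{-2})+o(1).
\label{flux}
\end{equation}
Each $[s_j]$ is therefore bounded as $H\to\infty$. Just after a jump of channel $0$ we have $p_0\leq q_++kG_+$, and hence $\psi_0\leq C(1+s_0)$. The balance for $\ov{\psi^2}$ now gives $\av{\psi\Lambda\psi}\leq\bar v[\psi_0]\leq C/H$. Using Eqs.~(\ref{lam}) and (\ref{harn}) and the bound on $s$ above, we obtain
\begin{equation}
\av{\phi\Lambda\phi}+\av{(\phi_1-\phi_0)^2}+\av{(\Phi_1-\Phi_0)^2}\leq\frac CH,\qquad
\av{s^2+\Phi^2+(\nabla^2n)^2}\leq C.
\label{mom}
\end{equation}

Part of the average (\ref{flux}) might come from rare large values. We measure this part by
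\[
\alpha_j=\lim_{M\to\infty}\lim_{H\to\infty}[f_j],\qquad f_j=\max(s_j-M,0),
\]
and show that it does not depend on $j$. Let $F=s_0s_j-(s_0-f_0)(s_j-f_j)$. A jump changes $F$ by $f_0\,\delta s_j+f_j\,\delta s_0+O(M)$. The remainder occurs only for jumps in channel $0$, channel $j$ or their neighbors, and only if $\max(s_0,s_j)\geq M-C$. Its average vanishes in the double limit, because the limiting law of each $s_i$ under $[\cdot]$ has a finite mean. The drift of $F$ averages to $O(\bar v^2)$. Dividing the balance for $F$ by $\bar v$ and using Eq.~(\ref{ds}) and the symmetry $\alpha_j=\alpha_{-j}$, we find $\alpha_{j+1}+\alpha_{j-1}=2\alpha_j$. An even linear sequence is constant, so $\alpha_j\equiv\alpha\geq0$. If $M\geq KR^2$ and $|j|<R$, then $f_j$ vanishes whenever $\hat s_R\leq K$. For every fixed $K$ we thus have
\begin{equation}
[\hat s_R\,1_{\{\hat s_R\leq K\}}]\leq\av{U}-\alpha+O(R^{-2})+o(1).
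\label{trunc}
\end{equation}

Three elementary facts will be used repeatedly.
(i) Between jumps the front holds at level $\Phi$. If $n\leq b$ and channel $x$ jumps beyond $b_x$, then just before the jump $\Phi_x\leq\gamma\nabla^2b_x+q(x,b_x)$. A configuration that holds at level $\ell$ can therefore be crossed first only where $\Phi_x<\ell_x$. This is a one-sided form of Middleton's no-passing rule \cite{mid92}.
(ii) Shifting each channel separately preserves the law of the medium (statistical tilt symmetry \cite{nar92}). The probability $\Pi$ is thus unchanged if the strip follows a parabola $\pi$ and the level is $\lambda+\gamma\nabla^2\pi$.
(iii) Given the history up to a stopping time, the channels remain independent. The pores beyond $n_x$ are unexplored. The current $q_x$ is conditioned only to lie below the lowest value that $p_x$ has taken in the current pore.

The {\em first step} is the bound
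\begin{equation}
\lim\av{\Phi}\geq P_*.
\label{step1}
\end{equation}
Let $\lambda<P_*$. There are $\epsilon>0$ and $0<\theta<1$ with $\Pi(R,\epsilon,\lambda)\leq\theta$ for all large $R$. Take an integer $M\geq2$, put $R_1=2MR$, and cut the front into $N=\lfloor L/2R_1\rfloor$ segments of length $2R_1$. Choose $M$ disjoint boxes of $2R+1$ channels in each segment. A sequence of integers $a_0,\dots,a_{2N}$ assigns the height $\bar vt+a_j\epsilon R^2/10$ to $x=jR_1$. It thereby fixes a parabola $\pi$ on each segment. Call a segment {\em blocked} if each of its boxes contains a configuration within $\epsilon R^2/2$ of $\pi$ that holds at level $\lambda+\gamma\nabla^2\pi$. For fixed $a$, the segments are blocked independently, with probability at most $\theta^M$. The number $B(a)$ of blocked segments therefore obeys $\mathbb{E}\,\theta^{-MB(a)}\leq2^N$.

Give the sequence $a$ the weight $w(a)=\prod\frac13(1+|y|)^{-2}$, where $y$ runs over $a_0$, $a_1$ and all second differences of $a$. These weights sum to less than one, so $\mathbb{E}\sum_aw(a)\theta^{-MB(a)}\leq2^N$. Keep only the term obtained by rounding the actual front. For this term $\av{|a_0|+|a_1|}=O(H)$, and by Eq.~(\ref{mom}) the second differences have mean modulus at most $C_\epsilon M^2$. Jensen's inequality gives
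\begin{equation}
M\ln(1/\theta)\,\av{B}\leq N\ln2+\av{\ln(1/w)}\leq C_\epsilon(N\ln M+\ln H).
\end{equation}
Since $L/\ln H\to\infty$, the mean fraction of blocked segments is $O(M^{-1}\ln M)$ in the limit.

By Eq.~(\ref{mom}), the sequence $\nabla^2n_x$ converges in law to a stationary sequence of finite variance. The ergodic theorem shows that its partial sums are linear in $x$ up to $o(x)$. After a second summation, the front on a segment is a parabola up to $o(R_1^2)$. It therefore lies within $\epsilon R^2/2$ of $\pi$, with a probability that tends to one as $R\to\infty$. If such a segment is not blocked, fact (i) implies $\Phi_x\geq\lambda+\gamma\nabla^2\pi$ somewhere on it. By Eq.~(\ref{mom}), $\Phi$ is constant on the segment up to $o(1)$ in mean square. Up to $O(\epsilon/M^2)$, the curvature $\nabla^2\pi$ equals ${\cal K}_{R_1}$ at the midpoint, which has mean zero. Both $\Phi$ and ${\cal K}_{R_1}$ have bounded second moments, so the exceptional segments are negligible by the Cauchy--Schwarz inequality. Letting $R\to\infty$ and then $M\to\infty$ gives $\lim\av{\Phi}\geq\lambda$, which proves Eq.~(\ref{step1}).

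The {\em second step} concerns a time $H$, during which the mean front advances by $P$. We show that a given channel almost never moves in this time:
\begin{equation}
\Pr\{n_0(t+H)>n_0(t)\}\to0.
\label{step2}
\end{equation}
The reason is that strong throats stop a shallow avalanche from spreading sideways.

Consider a block $0\leq x\leq R$, with $R$ a multiple of $30$, and two times $t_1<t_2$. Call a channel {\em $K$-tame} on a time interval if $p_x\geq-K$ throughout, and if it and its two neighbors advance by at most $K$. Put $\ell_x=\Phi_x(t_1)-7\epsilon$, with $0<13\epsilon<1$. Suppose that the following conditions are met on $[t_1,t_2]$.
(a) In the block, $\Phi\geq\ell$ at all times, and both $n(t_1)$ and $n(t_2)$ hold at level $\ell$.
(b) The two end channels, and all but at most $R/10$ of the others, are $K$-tame.

Fix an integer $0\leq m\leq K/G_-$. For $1\leq j\leq R/3$, let $b^j\geq n(t_1)$ be the lowest configuration on $[0,j]$ that has channel $0$ advanced by $m$ pores, has channel $j$ unmoved, and holds at level $\ell$ in between. It exists because sufficiently concave configurations hold, and so does the minimum of two that hold. Given the history up to $t_1$, it depends only on the channels $x<j$. Call $j$ a {\em trial} if $b^j_{j-1}\leq n_{j-1}(t_1)+K$ and $p_j(t_1)\geq-K$. The trial {\em succeeds} if $q_j(t_1)<-(1+\gamma)K-1$. In that case channel $j$ holds at level $\ell$ with its left neighbor at $b^j_{j-1}$ and its right neighbor unmoved. By fact (iii), each trial succeeds with conditional probability at least some $c_K>0$. Make the same construction from the right end. Call the block {\em leaky at $t_1$} if, for some $m$ and one of the ends, the first $R/5$ trials exist and all fail. Given the history up to a fixed $t_1$, disjoint blocks are leaky independently, each with probability at most
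\begin{equation}
2(1+K/G_-)(1-c_K)^{R/5}.
\label{leak}
\end{equation}

Now let $m$ be the actual number of jumps of channel $0$. By (a) and minimality, $b^j\leq n(t_2)$, so every tame $j$ is a trial. By (b) there are at least $R/5$ trials. If the block is not leaky, one trial succeeds on each side. Join the two corresponding configurations by $n(t_1)$ in the middle. The result holds at level $\ell$ inside the block and equals $n(t_2)$ at its ends. By fact (i) the front cannot cross it. Hence {\em under (a) and (b), the middle channel of a block that is not leaky does not move}.

It remains to find suitable times $t_1$ and $t_2$. Place the time origin at the random time $t$ of Eq.~(\ref{step2}), and fix $\eta>0$. Let $\mu_j$ be the infimum of $\phi_0$ on the window $[jH,(j+1)H]$. Since $\mu_j\geq0$ and $\av{\mu_j}\leq P$, these variables converge in law to a stationary sequence. In each ergodic component, the frequency of indices $j$ with $\mu_j\leq\mu_l$ is the distribution function evaluated at $\mu_l$, which is almost surely positive. Every value is therefore matched or undercut in both the past and the future. Choose a past window that matches or undercuts $\mu_0$, and let $i<0$ minimize $\mu$ from there up to $0$. Then choose $j>0$ with $\mu_j\leq\mu_i$. We conclude that there is an integer $T$, independent of $\epsilon$, such that for large $H$ and with probability at least $1-\eta$,
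\begin{equation}
\mu_i<\min_{i\leq l\leq0}\mu_l+\epsilon,\qquad \mu_j<\mu_i+\epsilon
\qquad\text{for some } -T\leq i<0<j<T.
\label{rec}
\end{equation}

We must also exclude sudden drops of the suction. Stein's maximal theorem \cite{ste70} states that $\|\sup_t|S_tf|\|_2\leq C\|f\|_2$ for a symmetric Markov semigroup, with a universal $C$. The factor $e^{-kt/H}$ preserves this bound. Apply it to $f=\phi-S_r\phi$, and bound $|S_r\phi-S_{r+t}\phi|$ for $t\leq r$ by $k\int_r^{2r}|\Lambda S_{t'}\phi|\,dt'$. In terms of the spectral function $\min(r\Lambda,1)$, this gives
\begin{equation}
A(r)\equiv\av{\sup_{t\leq r}|\phi-S_t\phi|^2}\leq C\av{|\min(r\Lambda,1)\phi|^2}.
\end{equation}
For $y>0$, the sum of $r^{-1}\min(ry,1)^2$ over dyadic $r$ is at most $4y$. By Eq.~(\ref{mom}), one of the values $r=H/2,\dots,H/2^\nu$ therefore has $(H/r)A(r)\leq C/\nu$. Use this $r$ as the spacing of a time grid on $[-TH,TH]$, and take $\nu\geq CT/(\eta\epsilon^2)$. Let $I$ be any fixed stretch of channels containing $0$. The differences $\phi_x-\phi_0$ in $I$, and their maximal functions, tend to zero by Eq.~(\ref{mom}). A union bound shows that, with probability at least $1-\eta-o(1)$,
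\begin{equation}
|\phi_x(t)-\phi_0(t)|\leq\epsilon,\qquad \phi_x(t+t')\geq\phi_0(t)-2\epsilon
\label{grid}
\end{equation}
for all grid times $t$, all $x\in I$ and all $0\leq t'\leq r$.

Assume Eqs.~(\ref{rec}) and (\ref{grid}). Window $i$ contains a grid time $t_1\leq0$ with $\mu_i\leq g\equiv\phi_0(t_1)\leq\mu_i+2\epsilon$. Let $t_2$ be the first grid time from $H$ onward with $\phi_0\leq g+3\epsilon$; window $j$ contains such a time. All grid values in $[t_1,t_2)$ are at least $g-3\epsilon$. Hence, in $I$,
\begin{equation}
\phi_x\geq\phi_x(t_1)-6\epsilon\ \text{ on }[t_1,t_2],\qquad
\phi_x(t_2)\leq\phi_x(t_1)+5\epsilon.
\end{equation}
If a whole block is $K'$-tame on $[-TH,TH]$, then $U$ varies in time by $O(1/H)<\epsilon$ there. Thus $\Phi\geq\ell$ on $[t_1,t_2]$, and $\Phi\leq\ell+13\epsilon$ at both ends of this interval. Condition (a) is then met unless some channel is {\em marginal} at $t_1$ or $t_2$, by which we mean $p_x\geq-K'$ and $p_x-q_x\leq13\epsilon$. By fact (iii), at a fixed time the channels are marginal independently given the history. Each has conditional probability at most $C\epsilon/\Pr(q<-K'-1)$.

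We can now fix the parameters. Note that $p_x\geq-s_x$, and that $s_x$ grows only through the advance of the neighbors and the drift $\bar v^2$. By Markov's inequality, a channel fails to be $K$-tame on $[-TH,TH]$ with probability at most $CT/K$. Choose $K$ so that (b) fails with probability at most $\eta$, for any $R$. Choose $R$ so that (\ref{leak}) is at most $\eta$. Choose $K'$ so that a whole block is $K'$-tame with probability at least $1-\eta$. Choose $\epsilon$ so that a block contains a marginal channel with conditional probability at most $\eta$, and then choose $\nu$. The number of grid times is now bounded independently of $H$. Finally, let $I$ consist of so many disjoint blocks that the law of large numbers applies at all grid times at once. With probability at least $1-\eta$, the fraction of blocks that are leaky or contain a marginal channel is then at most $3\eta$ at every grid time, including $t_1$ and $t_2$. The expected fraction of middle channels that move in $[0,H]\subset[t_1,t_2]$ is therefore at most $C\eta$. Translation invariance gives Eq.~(\ref{step2}).

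In the {\em third step} we show that almost every jump is soon followed by a low suction nearby. Fix a pinning level $\lambda$ and a small $\eta$, and choose the other parameters afresh. Constants are now uniform for $\lambda$ in bounded sets. Let $n^z$ be the front just after the jump past $z$. Call $z$ {\em regular} if $U_0\leq K$ and $\hat s_{4R}\leq K$ at that moment, where $K=1/\eta$. By Eq.~(\ref{flux}) and the bound on $[U_0]$, all but a fraction $C\eta$ of the heights are regular. At a regular height, $s\geq0$ and Eq.~(\ref{harn}) give $\hat s_R\leq4K$ and $\sum_{|x|\leq2R}|\nabla^2n_x|\leq CKR$. The front $n^z$ is then within $CKR^2$ of a straight line on $|x|\leq2R$.

Put $W=C_1KR^2$ with a large constant $C_1$, and suppose that $z$ and $z-W$ are regular. The advance $n^z-n^{z-W}$ is non-negative and within $CKR^2$ of a straight line on $|x|\leq2R$. It equals $W+O(1)$ at $x=0$. It therefore lies between $W/3$ and $2W$ on $|x|\leq R$. Define a parabola $\pi$ by three values in $\eta R^2\mathbb{Z}$ such that
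\[
0\leq\pi_{\pm R}-n^z_{\pm R}<\eta R^2,\qquad \eta R^2<n^z_0-\pi_0\leq2\eta R^2.
\]
Its curvature is at most ${\cal K}_R+6\eta$, with ${\cal K}_R$ evaluated on $n^z$. It lies between $W/4$ and $3W$ ahead of $n^{z-W}$ on $|x|\leq R$. Given the history up to the jump past $z-W$, there are at most $(CK/\eta)^3$ such parabolas. This number does not depend on $R$.

A renewal process whose spacing is bounded and has a density approaches its stationary law exponentially fast in total variation \cite{asm03}. By fact (iii), the medium more than $W/4$ ahead is therefore stationary up to an error $CRe^{-W/C}$. Since $\lambda$ is pinning, we can choose $R\geq\eta^{-1/2}$ so that this error and $1-\Pi(R,\eta,\lambda)$ are as small as we wish. By fact (ii) and a union bound, with probability at least $1-\eta$ every candidate strip $\pi\leq b\leq\pi+\eta R^2$ then contains a configuration that holds at level $\lambda+\gamma\nabla^2\pi$.

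Take the configuration $b$ that belongs to the actual parabola. The front is below it at $\tau(z-W)$. By $\tau(z)$ it has crossed $b$ at $x=0$, but not at $x=\pm R$. By fact (i), the first crossing occurs at a channel $|x|<R$ and a time $t'$ where $\Phi_x<\lambda+\gamma\nabla^2\pi$. By Eq.~(\ref{harn}), $U_x$ at that moment exceeds the value of $\hat U_R$ at $\tau(z)$ by at most $2W\bar v+o(1)$. Thus
\begin{equation}
\phi_x(t'-)\leq\lambda-C_0+\hat s_R(z)+C\eta.
\label{step3}
\end{equation}

We assign this crossing to the earlier height $z_0=z-W-W'$, with $W'$ to be chosen, and define the delay $\sigma=(t'-\tau(z_0))/2$. For any fixed $\sigma_0$, the delay usually lies between $\sigma_0$ and $\eta H$. Indeed, if the advance $W'$ takes less than $2\sigma_0$, then $\psi_0\geq kW'e^{-2k\sigma_0}$ at its end. Since $[\psi_0]\leq C$, this affects at most a fraction $\eta$ of the heights when $W'$ is large. For the upper bound, divide time into windows of length $\eta H$, with a random offset. If $\tau(z)-\tau(z_0)>\eta H$, then $z_0$ belongs to the last $W+W'$ of the advance made in its window. The fraction of such heights is at most $(W+W')/(\eta P)$ times the probability in Eq.~(\ref{step2}), and so tends to zero. Call $z_0$ {\em good} if the construction leading to Eq.~(\ref{step3}) succeeds and $\sigma_0\leq\sigma\leq\eta H$. All but a fraction $C\eta$ of the heights are good.

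To turn Eq.~(\ref{step3}) into a bound on the {\em variance}, we sweep each source forward in time, as in the balayage of potential theory \cite{doo84}. With $\delta_x$ the unit mass at $x$, define the pointwise minimum
\[
Q=\min(S_\sigma\delta_0,\ \varrho S_\sigma\delta_x).
\]
The walk behind $S_t$ contains an independent nearest-neighbor walk with rate $k/16$ in each direction. The two kernels therefore differ by at most $CR/\sqrt\sigma+\bar v/k$ in the $\ell^1$ norm. With $\sigma_0=R^2/\eta^2$, the total weight of $Q$ is at least $1-C\eta$. Symmetry and positivity of the kernels give
\begin{equation}
\sum_yQ_y\,\psi_y(\tau(z_0)+\sigma)\leq\big(\varrho S_\sigma\psi(\tau(z_0)+\sigma)\big)_x\leq\phi_x(t'-).
\label{overlap}
\end{equation}

Make this construction in every channel. Split $\psi=\psi^{\rm g}+\psi^{\rm b}$ into the parts generated by the good heights and by the rest. Let $\tilde\psi$ be the field obtained from $\psi^{\rm g}$ by replacing each source $k\delta_0\,dz_0$ at time $\tau(z_0)$ with the source $kQ\,dz_0$ at time $\tau(z_0)+\sigma$. Since $Q\leq S_\sigma\delta_0$, we have $\tilde\psi\leq\psi$. Spatial means decay at the rate $k/H$, so $\ov{\tilde\psi}(t+\eta H)\geq(1-C\eta)\,\ov{\psi^{\rm g}}(t)$. A source raises $\frac12\sum_y\tilde\psi_y^2$ by at most its scalar product with $\psi$ just after it arrives. The balance for this sum, together with Eqs.~(\ref{lam}) and (\ref{overlap}), yields
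\begin{equation}
(1-C\eta)\,\av{(\ov{\psi^{\rm g}})^2}\leq H\av{\tilde\psi\Lambda\tilde\psi}\leq P\,[\,1_{\rm good}\,\phi_x(t'-)].
\label{sweep}
\end{equation}
Insert Eq.~(\ref{step3}) and use Eq.~(\ref{trunc}), noting that $[\cdot]$ is invariant under shifts of $z$. Since $\av{U}-C_0=P-\av{\Phi}$, the right-hand side is at most $P(P+\lambda-\av{\Phi}-\alpha)+C\eta$. Also $\av{\psi^{\rm g}}=P[1_{\rm good}]\geq P-C\eta$. In the limit $H\to\infty$ we arrive at
\begin{equation}
\av{(\ov{\psi^{\rm g}}-P)^2}+P\alpha\leq P(\lambda-\av{\Phi})+C\eta.
\label{final}
\end{equation}

The left-hand side is non-negative and $\eta$ is arbitrary, so $\lim\av{\Phi}\leq\lambda$ for every pinning level. By Eqs.~(\ref{mom}) and (\ref{step1}), $P_*$ is finite and $\lim\av{\Phi}=P_*$. The choice $\lambda=P_*+\eta$ now bounds the left-hand side by $C\eta$. In particular, $\alpha=0$. For the remaining heights we use the same balance without sweeping. For any $M$,
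\[
\av{(\ov{\psi^{\rm b}})^2}\leq P\,[(1-1_{\rm good})\,\psi_0]\leq C\,[\max(s_0-M,0)]+C(1+M)\eta.
\]
Let $H\to\infty$, then $\eta\to0$, and then $M\to\infty$. Because $\alpha=0$, we obtain $\av{(\ov\psi-P)^2}\to0$. By Eq.~(\ref{goal}), this completes the proof of Eq.~(\ref{main}).

The ratio $H/L$ does enter a {\em different} observable. Let $v_n$ be the mean velocity of the pore positions $n$, measured over a fixed interval $\delta t$. The total advance $X=L\,\delta t\,v_n$ is either zero or at least $G_-$, so $\av{X^2}\geq G_-\av{X}$. Therefore
\begin{equation}
\left(\frac{\Delta v_n}{\bar v}\right)^2\geq\frac{G_-}{P\,\delta t}\,\frac HL-1.
\label{shot}
\end{equation}
For short intervals this has the form of Eq.~(\ref{rlda}) in $d=1$. It is the shot noise of single jumps, and its derivation uses no conservation law. In a square cell the pore count thus stays noisy while the intake becomes steady. The bulk of a phase-field model is compressible, so its front velocity and its intake can also differ. This may account for the data of Ref.~\cite{ros07}, but we have not shown that it does.

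In summary, fluid conservation does not by itself produce the geometric law (\ref{rlda}). For the front (\ref{eom}), the intake is self-averaging whenever $L\gg\ln H$, although the advance is carried by avalanches of diverging depth. Its mean is fixed by the static threshold of a local elastic line. The proof gives no rate for the decay of $\Delta v/\bar v$. It relies on irreversible jumps through the no-passing rule, and on $d=1$, above all in Eq.~(\ref{step2}). Reversible fronts and higher dimensions remain open. An experiment could test the result by recording the weight of the reservoir under pressure control, in square cells of increasing size.

\end{document}
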